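\documentclass[reqno]{amsart}
\usepackage{mathtools,amssymb,enumitem}
\usepackage[letterpaper,margin=1.2in]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\norm}[2]{\Vert #1\Vert_{#2}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cZ}{\mathcal{Z}}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\Div}{Div}
\setlist[enumerate]{label=\textnormal{(\roman*)}}

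\begin{document}

\title[Vlasov-Riesz system in the full range]{Scattering and wave operators for the three-dimensional Vlasov-Riesz system in the full range of orders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove small data scattering and construct wave operators and scattering maps for the Vlasov-Riesz system in $\R^3$ of every order $\alpha\in[0,3/2)\setminus\{1\}$. For $0\le\alpha<1$, the scattering is linear, and the scattering map is a homeomorphism near the origin of a weighted Sobolev space. This includes the singular range $0\le\alpha\le1/2$, from the Vlasov-Benney equation to the Manev interaction. For $1<\alpha<3/2$, the scattering is modified by an explicit finite expansion, and no derivative of the data is needed. In this range, the solutions which disperse at the free rate are in one-to-one correspondence with bounded, decaying final states of arbitrary size.
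\end{abstract}

\maketitle

\section{Introduction}

We study the large time behavior of the Vlasov-Riesz system of order $\alpha$,
\begin{equation}\label{eq:VR}
\left\{
\begin{aligned}
&\partial_t f+v\cdot\nabla_x f+\lambda E[f]\cdot\nabla_v f=0,\qquad f(0)=f_0,\\
&E[f]=\nabla_x(-\Delta_x)^{-\alpha}\rho[f],\qquad \rho[f]=\int_{\R^3}f\,dv,
\end{aligned}
\right.
\end{equation}
for a real function $f$ of $t$ and $z=(x,v)\in\R^3\times\R^3$. The interaction is attractive if $\lambda=1$ and repulsive if $\lambda=-1$. The Riesz kernel $V_\alpha$, a positive multiple of $|x|^{2\alpha-3}$, is defined for $0<\alpha<3/2$, and then $E[f]=\nabla V_\alpha*\rho[f]$. The orders $\alpha=1$ and $\alpha=1/2$ give the Vlasov-Poisson and the pure Vlasov-Manev systems. We also allow the endpoint $\alpha=0$, which is the Vlasov-Benney equation.

For $\alpha=1$, the theory of small solutions is well developed. They are global by Bardos-Degond \cite{BD}, and they scatter with a logarithmic correction by Choi-Kwon \cite{CK} and Ionescu-Pausader-Wang-Widmayer \cite{IPWW}. Wave operators and the scattering map are due to Flynn-Ouyang-Pausader-Widmayer \cite{FOPW}; see Bigorgne \cite{Big} for their continuity.

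Other orders were first treated by Huang-Kwon \cite{HK}. They obtained linear scattering for $1/2<\alpha<1$, modified scattering for $\alpha$ slightly larger than $1$, and wave operators in both regimes. Hong-Pankavich gave a Lagrangian treatment of $1/2<\alpha<1$ in \cite{HP1}. In \cite{HP2}, they proved small data global existence for $1<\alpha<3/2$ and modified scattering for $1<\alpha<5/4$. Huang-Xie \cite{HX} recently proved modified scattering for $5/4\le\alpha<3/2$, for data with $\lfloor1/(3-2\alpha)\rfloor+2$ derivatives. Both \cite{HP2} and \cite{HX} concern the forward problem. As far as we know, wave operators for $\alpha>1$ were available only near $\alpha=1$.

For $\alpha\le1/2$, we are aware only of local existence results. When $\alpha<1/2$, the field is less regular than the density, and the usual estimates lose derivatives. Choi-Jeong \cite{CJ} proved local well-posedness for $\alpha>3/8$ by velocity averaging. On the torus, Chaub \cite{Ch} reached every $\alpha>0$, and Han-Kwan-Rousset \cite{HR} treated $\alpha=0$ under a Penrose condition. For general data, the case $\alpha=0$ is ill-posed \cite{HN}.

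In this paper, we solve both the forward and the final state problem for every $\alpha\in[0,3/2)\setminus\{1\}$. Fix an integer $N\ge6$ and real numbers $m>3$ and $\ell>7$, and set
\[
\norm{f}{\cH^k}=\sum_{|\beta|\le k}\norm{\jb{z}^m\partial_z^\beta f}{L^2(\R^6)},\qquad \norm{f}{\cB}=\norm{\jb{z}^\ell f}{L^\infty(\R^6)}.
\]
A \emph{solution} on an interval $I$ is a distributional solution which lies in $C(I;\cH^N)$ if $\alpha<1$, and in $C(I;L^1)\cap L^\infty_{\rm loc}(I;\cB)$ if $\alpha>1$. It is \emph{global} if $I=\R$. For $\alpha>1$, we call it \emph{dispersive} if
\[
\sup_{t\ge1}\,t^3\norm{\rho[|f|](t)}{L^\infty}<\infty .
\]

To describe the modified dynamics for $1<\alpha<3/2$, we write
\[
a=3-2\alpha\in(0,1),\qquad K=\lambda\nabla V_\alpha,\qquad n=\lfloor1/a\rfloor,\qquad \delta=\frac{(n+1)a-1}{2}\in(0,a/2].
\]
For $1\le k\le n$, let $\tau_k(t)=t^{1-ka}$ if $ka<1$ and $\tau_k(t)=\ln t$ if $ka=1$. Then $\tau_k''=c_kt^{-1-ka}$ with $c_k\ne0$. Given $\sigma\in L^1\cap L^\infty(\R^3)$, we define $y_1,\dots,y_n$ recursively by
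\begin{equation}\label{eq:yk}
y_k(v)=\frac{1}{c_k(k-1)!}\int_{\R^3}\frac{d^{k-1}}{dh^{k-1}}\bigg|_{h=0}K\Big(v-w+\sum_{1\le j<k}h^j\big(y_j(v)-y_j(w)\big)\Big)\sigma(w)\,dw .
\end{equation}
These functions are bounded and Lipschitz (Lemma \ref{lem:Y}). We put
\[
Y_\sigma(t,v)=tv+\sum_{k=1}^n\tau_k(t)y_k(v),\qquad t\ge1 .
\]

Our first result concerns the forward problem.

\begin{theorem}\label{thm:A}
For each $\alpha\in[0,3/2)\setminus\{1\}$, there is $\varepsilon_0>0$ with the following properties.
\begin{enumerate}
\item Let $\alpha<1$ and $\norm{f_0}{\cH^N}\le\varepsilon_0$. Then \eqref{eq:VR} has a unique global solution, and there is $f_+\in\cH^N$ with $\norm{f_+}{\cH^N}\approx\norm{f_0}{\cH^N}$ such that
\begin{equation}\label{eq:lin}
f(t,x+tv,v)\to f_+(x,v)\quad\text{in }\cH^N\text{ as }t\to\infty .
\end{equation}
Moreover, for $t\ge1$,
\begin{equation}\label{eq:rates}
\begin{gathered}
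t^3\norm{\rho[f](t)}{L^\infty}+t^{4-2\alpha}\norm{E[f](t)}{L^\infty}\lesssim\norm{f_0}{\cH^N},\\
\norm{f(t,x+tv,v)-f_+}{\cH^{N-1}}\lesssim t^{2\alpha-2}\norm{f_0}{\cH^N}^2 .
\end{gathered}
\end{equation}
\item Let $\alpha>1$ and $f_0\in\cB$. Then \eqref{eq:VR} has a unique global solution. If it is dispersive, there is exactly one $f_+\in\cB$ such that, with $\sigma=\int f_+\,dx$,
\begin{equation}\label{eq:mod}
f\big(t,x+Y_\sigma(t,v),\partial_tY_\sigma(t,v)\big)\to f_+(x,v)\quad\text{in }L^1\text{ as }t\to\infty .
\end{equation}
The convergence holds in $L^p$ for all $1\le p<\infty$, and it is uniform if $f_0$ is continuous. If $\norm{f_0}{\cB}\le\varepsilon_0$, then the solution is dispersive and $\norm{f_+}{\cB}\approx\norm{f_0}{\cB}$.
\end{enumerate}
\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item To our knowledge, part (i) is the first small data scattering theorem for $0\le\alpha\le1/2$. For $1/2<\alpha<1$, it asks for more derivatives than \cite{HK}, but the convergence takes place in the space of the data.

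\item Part (ii) removes the derivative assumptions of \cite{HK,HP2,HX}. As in \cite{HK}, we assume decay in both $x$ and $v$; with $\ell=8$, the data $f_0=\mu_0^2$ of that paper are small in $\cB$. We do not claim a rate in \eqref{eq:mod} at this regularity, but the characteristics converge at the rate $t^{-\delta}$ (Lemma \ref{lem:wave}).

\item If $1<\alpha<5/4$, then $n=1$. Writing $u=\partial_tY_\sigma(t,v)$, we find
\[
Y_\sigma(t,v)=tu+\frac{\lambda}{2-2\alpha}t^{2\alpha-2}(\nabla V_\alpha*\sigma)(u)+O(t^{1-2a}),
\]
which is the correction of \cite{HK}. The number $n$ of corrections is the same as in \cite{HX}; compare \cite{GV} for Hartree equations.

\item The bound $\alpha<3/2$ cannot be relaxed to $\alpha\le3/2$. At the endpoint, the force kernel becomes $cx/|x|^2$ with $c\ne0$. A nonnegative classical solution with mass $M_0>0$ and finite second moments then satisfies
\[
\frac{d}{dt}\int x\cdot v\,f\,dz=\int|v|^2f\,dz+\frac{cM_0^2}{2}.
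\]
If the velocities converged in $L^2(f_0\,dz)$, then $t^{-1}\int x\cdot v\,f\,dz$ and $\int|v|^2f\,dz$ would have the same limit, contradicting this identity.
\end{enumerate}
\end{remark}

Our second result concerns wave operators. The system is invariant under $f\mapsto f(-t,x,-v)$. We say that $f$ has the \emph{past state} $f_-$ if the reversed solution satisfies \eqref{eq:lin} (for $\alpha<1$), or is dispersive and satisfies \eqref{eq:mod} (for $\alpha>1$), with final state $f_-(x,-v)$.

\begin{theorem}\label{thm:B}
For each $\alpha\in[0,3/2)\setminus\{1\}$, there is $\varepsilon_0>0$ with the following properties.
\begin{enumerate}
\item Let $\alpha<1$ and $f_+\in\cH^N$. For some $T\ge1$, there is a unique solution on $[T,\infty)$ satisfying \eqref{eq:lin}. If $\norm{f_+}{\cH^N}\le\varepsilon_0$, it is global and $\norm{f(0)}{\cH^N}\approx\norm{f_+}{\cH^N}$.
\item Let $\alpha>1$ and $f_+\in\cB$. There is exactly one global dispersive solution satisfying \eqref{eq:mod}. If $\norm{f_+}{\cB}\le\varepsilon_0$, then $\norm{f(0)}{\cB}\approx\norm{f_+}{\cB}$.
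\item The scattering map $f_-\mapsto f_+$ is a homeomorphism between two neighborhoods of $0$ in $\cH^N$ if $\alpha<1$. It is a bijection between two neighborhoods of $0$ in $\cB$ if $\alpha>1$.
\end{enumerate}
\end{theorem}

\begin{remark}\leavevmode
\begin{enumerate}[label=(\arabic*)]
\item For $1<\alpha<3/2$, the two theorems say that $f\mapsto f_+$ is a bijection from the set of all dispersive solutions onto $\cB$. In particular, uniqueness for large final states, left open in \cite{HK}, holds among dispersive solutions.
\item Two large data questions are not settled here. For $\alpha>1$, we do not know whether every nonnegative solution of the repulsive system is dispersive. For $\alpha<1$, we construct the solution with a large final state only near $t=\infty$.
\end{enumerate}
\end{remark}

We now describe the proofs. For $\alpha<1$, we follow \cite{FOPW,HK} in using the pseudo-conformal transformation to reduce to a bounded time interval. The problem is then to recover up to one full derivative. We gain half a derivative on the density and, by duality, another half on the source term. Both gains come from a single modified energy, built from a variant of the multiplier that Jabin-Lin-Tadmor \cite{JLT} introduced for averaging lemmas (see also \cite{AL}). Our variant has a bounded commutator with the force term. The scheme is a kinetic analogue of the use of local smoothing by Kenig-Ponce-Vega \cite{KPV}.

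For $\alpha>1$, we work with characteristics, as in \cite{BD,HP2}. In classical long-range scattering, one compares trajectories having the same asymptotic velocity \cite{DG}. We take as reference trajectories those of a cold fluid with velocity distribution $\sigma$, and $Y_\sigma$ is their truncated expansion. Since they are labeled by the asymptotic velocity, the recursion \eqref{eq:yk} involves only the differences $y_j(v)-y_j(w)$. These cancel the additional singularities of the derivatives of $K$, so no regularity of $\sigma$ is required.

Section \ref{sec:2} collects linear estimates. We prove Theorem \ref{thm:A} in Section \ref{sec:3} and Theorem \ref{thm:B} in Section \ref{sec:4}. Appendix \ref{app} contains the Cauchy theory in $\cB$.

Unless stated otherwise, implicit constants depend only on $\alpha,N,m,\ell$. The Fourier variables dual to $(x,v)$ are $(\xi,\zeta)$. We write $X_\#\nu$ for the push-forward of a measure, identify absolutely continuous measures with their densities, and set
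\[
\norm{\rho}{(t)}=\norm{\rho}{L^1(\R^3)}+\jb{t}^3\norm{\rho}{L^\infty(\R^3)}.
\]
Dots denote time derivatives, and $\Lip F(t)$ is the Lipschitz constant of $F(t,\cdot)$.

\section{Preliminaries}\label{sec:2}

\subsection{Pseudo-conformal transformation}
For $s=1/t>0$, let $\gamma(s,q,p)=f(1/s,q/s,q-sp)$. A change of variables gives
\begin{equation}\label{eq:pc}
\begin{gathered}
\rho[f](t,x)=t^{-3}\rho[\gamma](s,x/t),\qquad E[f](t,x)=t^{2\alpha-4}E[\gamma](s,x/t),\\
f(t,x+tv,v)=\gamma(s,v+sx,x).
\end{gathered}
\end{equation}
By the chain rule, \eqref{eq:VR} is equivalent for $t>0$ to
\begin{equation}\label{eq:VRpc}
\partial_s\gamma+p\cdot\nabla_q\gamma+\lambda s^{1-2\alpha}E[\gamma]\cdot\nabla_p\gamma=0 .
\end{equation}
Invertible linear changes of variables act boundedly and strongly continuously on $\cH^k$. Hence \eqref{eq:lin} holds if and only if $\gamma(s,q,p)\to f_+(p,q)$ in $\cH^N$ as $s\to0$.

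\subsection{Transport equations}
For a force $F=F(t,x)$, let $\cL_F=\partial_t+v\cdot\nabla_x+F\cdot\nabla_v$. If $F\in L^1_tW^{1,\infty}_x$, the characteristic flow is bi-Lipschitz and preserves Lebesgue measure. Moreover, distributional solutions of $\cL_FU=0$ in $L^\infty_tL^2_z$ are determined by their initial values \cite{DL}.

Define
\[
\norm{U}{\cZ}=\norm{\jb{\xi}^{1/2}\jb{\zeta}^{-3/2}\widehat U}{L^2},\qquad
\norm{G}{\cZ'}=\norm{\jb{\xi}^{-1/2}\jb{\zeta}^{3/2}\widehat G}{L^2}.
\]
On an interval $I=[0,T]$ with $T\le1$, we use the spaces
\[
\cS=C(I;L^2)\cap L^2(I;\cZ),\qquad \cN=L^1(I;L^2)+L^2(I;\cZ').
\]
The following smoothing estimate is the main tool for $\alpha<1$.

\begin{lemma}\label{lem:smooth}
Let $\norm{F}{L^1(I;H^3)}\le1$, $U_0\in L^2(\R^6)$ and $G\in\cN$. Then the problem $\cL_FU=G$, $U(0)=U_0$ has a unique solution in $L^\infty(I;L^2)$. It belongs to $\cS$, and
\[
\norm{U}{\cS}\lesssim\norm{U_0}{L^2}+\norm{G}{\cN}.
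\]
\end{lemma}

\begin{proof}
Uniqueness was recalled above. By density, we may assume that $U_0$ and $G=G_1+G_2$ are smooth and compactly supported, with $G_1$ measured in $L^1L^2$ and $G_2$ in $L^2\cZ'$. Then $U$ is compactly supported and Lipschitz in $z$, and $\partial_tU\in L^1L^2$. This justifies the computations below.

Let $\Lambda=(1+|\xi|^2+|\zeta|^2)^{1/2}$ and
\[
M(\xi,\zeta)=\frac{\xi\cdot\zeta}{\Lambda\jb{\zeta}} .
\]
Then $|M|\le1$ and $|\nabla_\xi M|\le2/\Lambda$. Since $|\xi|^2/\Lambda=\Lambda-\jb{\zeta}^2/\Lambda\ge\jb{\xi}-\jb{\zeta}$, we also have
\begin{equation}\label{eq:positive}
\xi\cdot\nabla_\zeta M=\frac{|\xi|^2\jb{\zeta}^2-(\xi\cdot\zeta)^2}{\Lambda\jb{\zeta}^3}-\frac{(\xi\cdot\zeta)^2}{\Lambda^3\jb{\zeta}}\ge\frac{|\xi|^2}{\Lambda\jb{\zeta}^3}-1\ge\frac{\jb{\xi}}{\jb{\zeta}^3}-2 .
\end{equation}
We differentiate the energy $\mathcal E=\int(2+M)|\widehat U|^2\,d\xi d\zeta\approx\norm{U}{L^2}^2$.

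The Fourier transform of $-v\cdot\nabla_xU$ is $\xi\cdot\nabla_\zeta\widehat U$. By \eqref{eq:positive}, its contribution to $\dot{\mathcal E}$ is
\[
-\int(\xi\cdot\nabla_\zeta M)|\widehat U|^2\,d\xi d\zeta\le-\norm{U}{\cZ}^2+2\norm{U}{L^2}^2 .
\]
The operator $F\cdot\nabla_v$ is skew-adjoint, so it contributes $-([M(D),F\cdot\nabla_v]U,U)_{L^2}$. Up to a constant, the Fourier transform of $[M(D),F\cdot\nabla_v]U$ is
\[
\int\big(M(\xi,\zeta)-M(\xi',\zeta)\big)\,\zeta\cdot\widehat F(\xi-\xi')\,\widehat U(\xi',\zeta)\,d\xi' .
\]
As $|\zeta||\nabla_\xi M|\le2$, Young's inequality bounds the norm of the commutator on $L^2$ by $C\norm{|\xi|\widehat F}{L^1}\lesssim\norm{F}{H^3}$. Altogether,
\[
\dot{\mathcal E}+\norm{U}{\cZ}^2\le C(1+\norm{F}{H^3})\mathcal E+6\norm{G_1}{L^2}\norm{U}{L^2}+6\norm{G_2}{\cZ'}\norm{U}{\cZ}.
\]
The last term is at most $\frac12\norm{U}{\cZ}^2+18\norm{G_2}{\cZ'}^2$, and Gronwall's inequality completes the proof.
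\end{proof}

For $\alpha>1$, we use a form of the dispersive estimate of Bardos-Degond \cite{BD}.

\begin{lemma}\label{lem:disp}
Let $F$ be continuous on $[T,T')\times\R^3$, with
\[
\int_T^{T'}\big(\norm{F(t)}{L^\infty}+(t-T)\Lip F(t)\big)dt\le\frac14 .
\]
Let $X(t,z)$ be the position of the characteristic starting from $z$ at time $T$. Then
\[
\norm{X(t)_\#(\jb{z}^{1-\ell}dz)}{(t-T)}\lesssim1,\qquad T\le t<T'.
\]
\end{lemma}

\begin{proof}
The mass is finite because $\ell>7$. The density at $y$ is $\int\jb{z(u)}^{1-\ell}du$, where $z(u)$ is the starting point of the characteristic through $(y,u)$ at time $t$. Let $d(s)$ be the difference of the positions of two such characteristics. Then $d(t)=0$ and $\dot d(t)=u-u'$. With $Q=\sup_{T\le s<t}|d(s)|/(t-s)$, Taylor's formula gives
\[
|d(s)+(t-s)(u-u')|\le\int_s^t(s'-s)\Lip F(s')\,(t-s')Q\,ds'\le\tfrac14(t-s)Q .
\]
Thus $Q\le\frac43|u-u'|$ and $|d(T)|\ge\frac23(t-T)|u-u'|$. We also have $|u|\le|z(u)|+1/4$. Hence, for $L\ge1$, the set $\{u:\jb{z(u)}\le L\}$ has measure $O(L^3\jb{t-T}^{-3})$. Summing over dyadic $L$ gives the claim.
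\end{proof}

\subsection{Estimates for the field}
We begin with $0\le\alpha<1$. Let $\omega=\jb{z}^m$ and $1/r=\min\{1,2\alpha\}$. On $I=[0,T]$ with $T\le1$, let $\cX^k$ consist of those $f$ with $\omega\partial^\beta f\in\cS$ for all $|\beta|\le k$, and put
\[
\norm{f}{\cX^k}=\sum_{|\beta|\le k}\norm{\omega\partial^\beta f}{\cS},\qquad \cF^k=L^1(I;H^k(\R^3))+L^2(I;H^{k-1/2}(\R^3)).
\]
Note that $\cF^k\subset L^1(I;H^{k-1})$.

\begin{lemma}\label{lem:field1}
Let $0\le\alpha<1$ and $k\ge0$. For $h=h(t,x)$, $H=H(t,z)$ and $g=g(t)$, we have
\begin{align}
\norm{hH}{\cN}&\lesssim\norm{h}{\cF^0}\norm{H}{L^\infty(I;H^5(\R^6))},\label{eq:prod}\\
\norm{gE[f]}{\cF^k}&\lesssim_k\norm{g}{L^r(I)}\norm{f}{\cX^k}.\label{eq:gE}
\end{align}
\end{lemma}

\begin{proof}
At a fixed time, let $H^*(\xi)=\norm{\jb{\zeta}^{3/2}\widehat H(\xi,\cdot)}{L^2_\zeta}$. We use Minkowski's inequality, the bound $\jb{\xi}^{-1/2}\lesssim\jb{\xi'}^{-1/2}\jb{\xi-\xi'}^{1/2}$, and Young's inequality to get
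\begin{equation}\label{eq:prod2}
\norm{hH}{\cZ'}\lesssim\norm{\jb{\xi}^{-1/2}(|\widehat h|*H^*)}{L^2}\lesssim\norm{h}{H^{-1/2}}\norm{\jb{\xi}^{1/2}H^*}{L^1}\lesssim\norm{h}{H^{-1/2}}\norm{H}{H^5}.
\end{equation}
Also $\norm{hH}{L^2}\le\norm{h}{L^2}\norm{H}{L^\infty_xL^2_v}\lesssim\norm{h}{L^2}\norm{H}{H^2}$. This proves \eqref{eq:prod}.

The dual form of \eqref{eq:prod2} is $\norm{\int HU\,dv}{H^{1/2}}\lesssim\norm{H}{H^5}\norm{U}{\cZ}$. We apply it to $U=\omega\partial_x^\beta f$ and $H=\omega^{-1}$, which is in $H^5(\R^6)$ because $m>3$. Together with the Cauchy-Schwarz inequality, this bounds $\rho=\rho[f]$ in $L^\infty(I;L^1\cap H^k)\cap L^2(I;H^{k+1/2})$ by $C\norm{f}{\cX^k}$. Since $|\xi|^{1-2\alpha}$ is locally square integrable,
\begin{equation}\label{eq:Erho}
\norm{E[f]}{H^{b-1+2\alpha}}\lesssim_b\norm{\rho}{L^1}+\norm{\rho}{H^b},\qquad b\ge0 .
\end{equation}
By interpolation, $E[f]$ is therefore bounded in $L^{1/\theta}(I;H^{k-1+2\alpha+\theta})$ for $0\le\theta\le1/2$.

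If $\alpha\ge1/4$, we take $\theta=1-1/r$, and H\"older's inequality gives $gE[f]\in L^1H^k$. If $\alpha<1/4$, we take $\theta=1/2-2\alpha$ and obtain $gE[f]\in L^2H^{k-1/2}$.
\end{proof}

Now let $1<\alpha<3/2$. Splitting the integral at distance $\jb{t}$, we see that
\begin{equation}\label{eq:riesz}
\norm{|x|^{-b}*\rho}{L^\infty}\lesssim_b\jb{t}^{-b}\norm{\rho}{(t)},\qquad0<b<3 .
\end{equation}
If $H$ is locally Lipschitz on $\R^3\setminus\{0\}$, with $|H|\le|x|^{-1-a}$ and $|\nabla H|\le|x|^{-2-a}$, then
\begin{equation}\label{eq:H}
|H(x)-H(y)|\lesssim|x-y|\big(|x|^{-2-a}+|y|^{-2-a}\big).
\end{equation}
Indeed, this follows from the mean value theorem if $2|x-y|\le\max\{|x|,|y|\}$, and from the bound on $H$ otherwise. The kernel $K$ is homogeneous of degree $-1-a$, and $2+a<3$. Thus \eqref{eq:riesz} and \eqref{eq:H} give the next lemma.

\begin{lemma}\label{lem:field2}
Let $1<\alpha<3/2$. Then
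\begin{equation}\label{eq:Kbound}
\jb{t}^{1+a}\norm{K*\rho}{L^\infty}+\jb{t}^{2+a}\Lip(K*\rho)\lesssim\norm{\rho}{(t)} .
\end{equation}
Let $\nu$ be a finite signed measure on $\R^6$, and let $X,X':\R^6\to\R^3$ satisfy $|X-X'|\le P\vartheta$ for a number $P$ and a function $\vartheta\ge1$. Then
\begin{equation}\label{eq:Kdiff}
\norm{K*X_\#\nu-K*X'_\#\nu}{L^\infty}\lesssim P\jb{t}^{-2-a}\big(\norm{X_\#(\vartheta|\nu|)}{(t)}+\norm{X'_\#(\vartheta|\nu|)}{(t)}\big).
\end{equation}
\end{lemma}

In particular, if $f\in C(I;L^1)\cap L^\infty_{\rm loc}(I;\cB)$, then $K*\rho[f]$ is continuous in $(t,x)$. It is also bounded and Lipschitz in $x$, locally uniformly in $t$. Every solution is therefore transported by its characteristic flow.

\section{Proof of Theorem \ref{thm:A}}\label{sec:3}

\subsection{The case $0\le\alpha<1$}
Equations \eqref{eq:VR} and \eqref{eq:VRpc} are both of the form
\begin{equation}\label{eq:VRg}
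\partial_tf+v\cdot\nabla_xf+g(t)E[f]\cdot\nabla_vf=0 .
\end{equation}
We solve \eqref{eq:VRg} on $I=[0,T]$, $T\le1$, starting with the linear problem.

\begin{lemma}\label{lem:linear}
There are $\eta_0,C_0>0$ such that the following hold when $\norm{F}{\cF^N}\le\eta_0$.
\begin{enumerate}
\item The solution of $\cL_Ff=0$ with $f(0)\in\cH^N$ lies in $\cX^N$, and $\norm{f}{\cX^N}\le C_0\norm{f(0)}{\cH^N}$.
\item If $h\in C(I;\cH^0)$ and $\cL_Fh=G\cdot\nabla_vf'$ with $G=G(t,x)$, then
\[
\norm{h}{\cX^0}\le C_0\big(\norm{h(0)}{\cH^0}+\norm{G}{\cF^0}\norm{f'}{L^\infty\cH^N}\big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For $|\beta|\le N$, the function $U_\beta=\omega\partial^\beta f$ satisfies
\begin{equation}\label{eq:Ubeta}
\cL_FU_\beta=A_\beta f+B_\beta(F,f),
\end{equation}
where
\begin{align*}
A_\beta f&=(v\cdot\nabla_x\ln\omega)U_\beta-\omega[\partial^\beta,v\cdot\nabla_x]f,\\
B_\beta(F,f)&=(F\cdot\nabla_v\ln\omega)U_\beta-\sum_{0<\beta'\le\beta}\binom{\beta}{\beta'}\partial^{\beta'}F\cdot\omega\nabla_v\partial^{\beta-\beta'}f .
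\end{align*}
We claim that
\begin{equation}\label{eq:AB}
\norm{A_\beta f}{L^2}\lesssim\norm{f}{\cH^N},\qquad\norm{B_\beta(F,f)}{\cN}\lesssim\norm{F}{\cF^N}\norm{f}{L^\infty\cH^N}.
\end{equation}
The functions $v\cdot\nabla_x\ln\omega$ and $\nabla_v\ln\omega$ are bounded, so only the sum over $\beta'$ needs attention.

If $|\beta'|\le N-3$, then $\partial^{\beta'}F\in L^1L^\infty$. If $N-2\le|\beta'|\le N-1$, then $\partial^{\beta'}F\in L^1L^2$. In that case the other factor carries at most three derivatives, so it is bounded in $H^2(\R^6)\subset L^\infty_xL^2_v$. If $|\beta'|=N$, we apply \eqref{eq:prod} to $\partial^\beta F\in\cF^0$ and $\omega\nabla_vf\in L^\infty H^5$. This proves \eqref{eq:AB}.

Suppose first that $F$ is mollified in $x$ and $f(0)\in C_c^\infty$, so that $f\in\cX^N$. For small $\eta_0$, Lemma \ref{lem:smooth} and \eqref{eq:AB} give
\[
\norm{f}{\cX^N([0,t])}\lesssim\norm{f(0)}{\cH^N}+\int_0^t\norm{f(s)}{\cH^N}ds+\eta_0\norm{f}{\cX^N([0,t])} .
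\]
We absorb the last term and use Gronwall's inequality to obtain the bound in (i).

In the general case, we pass to a weak limit. The resulting solution lies in $L^\infty\cH^N$ and obeys the same bound. It satisfies \eqref{eq:Ubeta} with right-hand side in $\cN$, so $U_\beta\in\cS$ by Lemma \ref{lem:smooth}.

Part (ii) follows in the same way from \eqref{eq:prod} and the equation
\[
\cL_F(\omega h)=(\cL_F\ln\omega)\,\omega h+G\cdot\omega\nabla_vf' .\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:wp}
There is $\eta_1>0$ such that, if $\norm{g}{L^r(I)}\norm{f_0}{\cH^N}\le\eta_1$, then \eqref{eq:VRg} has a unique solution $f\in C(I;\cH^N)$ with $f(0)=f_0$. It satisfies $\norm{f}{\cX^N}\le C_0\norm{f_0}{\cH^N}$, and the map $f_0\mapsto f$ is continuous from $\cH^N$ to $\cX^N$. The same holds for data prescribed at $t=T$.
\end{proposition}

\begin{proof}
\emph{Existence.} Let $f_{(0)}=0$ and $F_{(j)}=gE[f_{(j)}]$, and solve $\cL_{F_{(j)}}f_{(j+1)}=0$ with data $f_0$. For small $\eta_1$, Lemma \ref{lem:linear}(i) and \eqref{eq:gE} show inductively that
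\[
\norm{f_{(j)}}{\cX^N}\le C_0\norm{f_0}{\cH^N},\qquad\norm{F_{(j)}}{\cF^N}\le\eta_0 .
\]
The differences $h_{(j)}=f_{(j+1)}-f_{(j)}$ satisfy $\cL_{F_{(j)}}h_{(j)}=-gE[h_{(j-1)}]\cdot\nabla_vf_{(j)}$. By Lemma \ref{lem:linear}(ii) and \eqref{eq:gE}, we have $\norm{h_{(j)}}{\cX^0}\le C\eta_1\norm{h_{(j-1)}}{\cX^0}$.

Hence $f_{(j)}\to f$ in $\cX^0$, and $F_{(j)}\to F=gE[f]$ in $\cF^0$. By lower semicontinuity, $\norm{F}{\cF^N}\le\eta_0$. By interpolation, $F_{(j)}\to F$ in $L^1L^\infty$. Thus $\cL_Ff=0$, and Lemma \ref{lem:linear}(i) gives $f\in\cX^N$ with the stated bound.

\emph{Uniqueness.} Let $f'\in C(I;\cH^N)$ be a solution with $f'(t_1)=f(t_1)$. The difference $h=f'-f$ lies in $\cX^0$, because $H^1\subset\cZ$, and
\begin{equation}\label{eq:diff}
\cL_Fh=-gE[h]\cdot\nabla_vf' .
\end{equation}
By continuity, $\norm{g}{L^r(I)}\norm{f'(t)}{\cH^N}\le2C_0\eta_1$ on a short interval starting at $t_1$. On that interval, $\norm{h}{\cX^0}\le C\eta_1\norm{h}{\cX^0}$, so $h=0$. It follows that $f'=f$ on $I$ if $f'(0)=f_0$.

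\emph{Continuity.} Let $f_0^j\to f_0$ in $\cH^N$, and let $f^j$ and $F^j$ be the solutions and their forces. Lemma \ref{lem:linear}(ii) and \eqref{eq:diff} give $f^j\to f$ in $\cX^0$. As before, $F^j\to F$ in $L^1L^\infty$.

Fix $(U_0,G)\in L^2\times\cN$, and let $U$ and $U^j$ be the solutions given by Lemma \ref{lem:smooth} for $F$ and $F^j$. We claim that $U^j\to U$ in $\cS$. By the uniform bound in that lemma, it suffices to take $U_0$ and $G$ smooth and compactly supported. Then $\cL_{F^j}(U^j-U)=(F-F^j)\cdot\nabla_vU\to0$ in $L^1L^2$, which proves the claim.

We use this with $U_0=U_\beta(0)$ and $G=A_\beta f+B_\beta(F,f)$, and compare $U^j$ with $\omega\partial^\beta f^j$. Since $B_\beta$ is bilinear, \eqref{eq:AB} and \eqref{eq:gE} yield
\[
\norm{f^j-f}{\cX^N([0,t])}\lesssim o(1)+\int_0^t\norm{f^j-f}{\cH^N}ds+\eta_1\norm{f^j-f}{\cX^N([0,t])} .
\]
Hence $f^j\to f$ in $\cX^N$. The last assertion follows by time reversal.
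\end{proof}

\begin{remark}
If $0<\alpha<1$, then $r<\infty$. Taking $g=\lambda$ and $T$ small, we obtain local well-posedness in $\cH^N$ for data of any size. This extends the range $\alpha>3/8$ of \cite{CJ} and is the counterpart in $\R^3$ of \cite{Ch}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:A} (i)]
The function $\lambda s^{1-2\alpha}$ belongs to $L^r(0,1)$. Indeed, it is bounded if $\alpha\le1/2$, and it is integrable if $1/2<\alpha<1$, in which case $r=1$.

We apply Proposition \ref{prop:wp} first to \eqref{eq:VR} on $[0,1]$. We then apply it to \eqref{eq:VRpc} on $[0,1]$ with data $\gamma(1,q,p)=f(1,q,q-p)$. This gives a solution on $[0,\infty)$, and \eqref{eq:lin} holds with $f_+(x,v)=\gamma(0,v,x)$. Uniqueness follows from the same proposition on $[0,1]$ and on the intervals $s_0\le s\le1$. Negative times are covered by time reversal. Using the proposition from both endpoints, we get $\norm{f_+}{\cH^N}\approx\norm{f_0}{\cH^N}$.

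The first line of \eqref{eq:rates} follows from \eqref{eq:pc}, \eqref{eq:Erho} and the Sobolev embedding. For the second, note that
\[
\partial_s\big(\gamma(s,q+sp,p)\big)=-\lambda s^{1-2\alpha}(E[\gamma]\cdot\nabla_p\gamma)(s,q+sp,p).
\]
As in the proof of \eqref{eq:AB},
\[
\norm{E[\gamma]\cdot\nabla_p\gamma}{\cH^{N-1}}\lesssim\norm{E[\gamma]}{H^{N-1}}\norm{\gamma}{\cH^N}\lesssim\norm{f_0}{\cH^N}^2 .
\]
It remains to integrate over $0<s<1/t$.
\end{proof}

\subsection{Asymptotic trajectories}
In the rest of this section, $1<\alpha<3/2$. We write $\Vert\sigma\Vert=\norm{\sigma}{L^1}+\norm{\sigma}{L^\infty}$ and $Y=Y_\sigma$, and we define
\[
F_\sigma(t)=K*Y(t,\cdot)_\#\sigma,\qquad\Psi_t(x,v)=\big(x+Y(t,v),\dot Y(t,v)\big).
\]
The constants $C_R$ and $\eta_R$ below may also depend on an upper bound $R$ for $\Vert\sigma\Vert$. We first show that $Y$ almost solves Newton's equation in its own field.

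\begin{lemma}\label{lem:Y}
Let $\Vert\sigma\Vert\le R$. Then $\norm{y_k}{W^{1,\infty}}\le C_R\Vert\sigma\Vert$ for $1\le k\le n$. If $t\ge1$ and $\Vert\sigma\Vert t^{-a}\le\eta_R$, then
\begin{gather}
\norm{t^{-1}Y(t,v)-v}{W^{1,\infty}_v}+\norm{\dot Y(t,v)-v}{W^{1,\infty}_v}\le C_R\Vert\sigma\Vert t^{-a}\le\tfrac12,\label{eq:Y1}\\
|F_\sigma(t,Y(t,v))-\ddot Y(t,v)|\le C_R\Vert\sigma\Vert t^{-2-\delta}.\label{eq:Y2}
\end{gather}
\end{lemma}

\begin{proof}
The derivative in \eqref{eq:yk} is a linear combination of terms
\[
D^jK(v-w)\big(y_{i_1}(v)-y_{i_1}(w),\dots,y_{i_j}(v)-y_{i_j}(w)\big),\qquad i_1+\dots+i_j=k-1 .
\]
Assume that $y_1,\dots,y_{k-1}$ satisfy the claimed bound. Then each term is at most $C_R|v-w|^{-1-a}$, and its gradient in $v$ is at most $C_R|v-w|^{-2-a}$. By \eqref{eq:H} and \eqref{eq:riesz}, $y_k$ satisfies the bound too. Since $\tau_k/t+|\dot\tau_k|\lesssim t^{-a}$, we obtain \eqref{eq:Y1}.

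Put $y^h=\sum_{k<n}h^ky_k$ and $G(h)=K(v-w+y^h(v)-y^h(w))$. If $\eta_R$ is small, then
\[
\Lip y^h+t^{-1}\tau_n(t)\Lip y_n\le\tfrac12\qquad\text{for }0\le h\le t^{-a}.
\]
Hence $|G^{(n)}(h)|\le C_R|v-w|^{-1-a}$ for these $h$. We have $Y/t=v+y^h+t^{-1}\tau_ny_n$ at $h=t^{-a}$, and $t^{-1}\tau_n\le t^{-na}(1+\ln t)$. The mean value theorem and Taylor's formula therefore give
\[
\bigg|K\Big(\frac{Y(t,v)-Y(t,w)}{t}\Big)-\sum_{k=1}^n\frac{G^{(k-1)}(0)}{(k-1)!}t^{-(k-1)a}\bigg|\le C_R\frac{t^{-na}(1+\ln t)}{|v-w|^{1+a}} .
\]
Multiply by $t^{-1-a}\sigma(w)$ and integrate in $w$. By homogeneity, the first term becomes $F_\sigma(t,Y(t,v))$. Since $G^{(k-1)}(0)$ involves only the $y_j$ with $j<k$, the definition \eqref{eq:yk} turns the sum into $\sum_kc_kt^{-1-ka}y_k=\ddot Y$. As $1+(n+1)a=2+2\delta$, this proves \eqref{eq:Y2}.
\end{proof}

When \eqref{eq:Y1} holds, the maps $Y(t,\cdot)$, $\dot Y(t,\cdot)$ and $\Psi_t$ are bi-Lipschitz bijections, and
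\begin{equation}\label{eq:Ypush}
\norm{Y(t,\cdot)_\#\sigma'}{(t)}\lesssim\Vert\sigma'\Vert\qquad\text{for all }\sigma'\in L^1\cap L^\infty .
\end{equation}
The Jacobian $J_t=\det\nabla_v\dot Y$ of $\Psi_t$ is comparable to $1$, and it tends to $1$ uniformly as $t\to\infty$.

Let $\cA(A,T)$ be the set of continuous $F:[T,\infty)\times\R^3\to\R^3$ such that
\[
\norm{F(t)-F_\sigma(t)}{L^\infty}+\Lip F(t)\le At^{-2-a}.
\]
The next lemma labels the characteristics of such a force by their asymptotic data. We use it for both the forward and the final state problem.

\begin{lemma}\label{lem:wave}
Let $\Vert\sigma\Vert\le\min\{A,R\}$, $T\ge1$ and $F\in\cA(A,T)$. If $AT^{-\delta}\le\eta_R$, with $\eta_R$ small enough, then the following hold for $t\ge T$.
\begin{enumerate}
\item For each $z=(x,v)$, there is exactly one characteristic $\Phi_t(z)=(X,V)(t,z)$ of $F$ such that $\Phi_t(z)-\Psi_t(z)\to0$ as $t\to\infty$. It satisfies
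\[
|X-x-Y(t,v)|+t|V-\dot Y(t,v)|\le C_RAt^{-\delta}\jb{z}\le\jb{z}.
\]
\item The map $\Phi_t$ is a measure-preserving homeomorphism of $\R^6$, and $\Theta_t=\Psi_t^{-1}\circ\Phi_t$ satisfies $\jb{\Theta_t(z)}\approx\jb{z}$.
\item We have $\norm{X(t)_\#(\jb{z}^{1-\ell}dz)}{(t)}\lesssim1$.
\item For $h\in\cB$, we have $h\circ\Phi_t^{-1}\circ\Psi_t\to h$ in $L^p$ for $1\le p<\infty$. The convergence is uniform if $h$ is continuous.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Put $u=X-x-Y(t,v)$. By \eqref{eq:Y2} and the definition of $\cA(A,T)$,
\[
|F(t,x+Y+u)-\ddot Y|\le At^{-2-a}(|x|+|u|)+C_RAt^{-2-\delta}.
\]
The desired characteristics are therefore exactly the bounded solutions of
\begin{equation}\label{eq:u}
u(t)=\int_t^\infty(s-t)\big(F(s,x+Y(s,v)+u(s))-\ddot Y(s,v)\big)ds .
\end{equation}
For small $\eta_R$, the right-hand side is a contraction of ratio at most $1/2$ on bounded continuous functions on $[T,\infty)$. The fixed point depends continuously on $z$ and satisfies $\sup|u|\le\jb{z}$. Inserting this bound in \eqref{eq:u} and in its derivative gives (i).

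(ii) Let $(x',v')=\Theta_t(z)$. Then $\dot Y(t,v')=\dot Y(t,v)+\dot u$ and $x'=x+u+Y(t,v)-Y(t,v')$. By \eqref{eq:Y1}, $|v'-v|\le2|\dot u|$ and $|x'-x|\le|u|+3t|\dot u|$. Hence
\begin{equation}\label{eq:Theta}
|\Theta_t(z)-z|\le C_RAt^{-\delta}\jb{z}\le\tfrac14\jb{z}.
\end{equation}
In particular, $\jb{\Theta_t(z)}\approx\jb{z}$, and the continuous map $\Theta_t$ is proper. It is injective, because a characteristic determines first $v=\lim V$ and then $x$. It is surjective, by Brouwer's theorem applied to $z\mapsto z_0+z-\Theta_t(z)$ on the ball of radius $2\jb{z_0}$. Thus $\Theta_t$ and $\Phi_t$ are homeomorphisms, and
\begin{equation}\label{eq:Thetainv}
|\Theta_t^{-1}(z)-z|\le C_RAt^{-\delta}\jb{z}.
\end{equation}

Let $\varphi\in C_c(\R^6)$. By Liouville's theorem, $\int\varphi\circ\Phi_t^{-1}dz$ does not depend on $t$. It equals $\int(\varphi\circ\Theta_t^{-1})J_t\,dz$, which tends to $\int\varphi\,dz$ by \eqref{eq:Thetainv}. So $\Phi_t$ preserves Lebesgue measure.

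(iii) The mass is finite because $\ell>7$. By (ii), the density at $y$ is
\[
\int\jb{\Phi_t^{-1}(y,w)}^{1-\ell}dw\approx\int\jb{\Psi_t^{-1}(y,w)}^{1-\ell}dw\le\int\jb{y-\widetilde Y(w)}^{1-\ell}dw,
\]
where $\widetilde Y=Y(t,\cdot)\circ\dot Y(t,\cdot)^{-1}$. By \eqref{eq:Y1}, $|\widetilde Y(w)-\widetilde Y(w')|\ge t|w-w'|/3$. The last integral is therefore $O(t^{-3})$.

(iv) We have $h\circ\Phi_t^{-1}\circ\Psi_t=h\circ\Theta_t^{-1}$. If $h$ is continuous and vanishes at infinity, the uniform convergence follows from \eqref{eq:Thetainv} and (ii). For the same reason, $L^p$ convergence holds for $h\in C_c$. It extends to $h\in L^p$, because $\Theta_t$ changes Lebesgue measure by a factor comparable to $1$.
\end{proof}

\subsection{The case $1<\alpha<3/2$}

\begin{proof}[Proof of Theorem \ref{thm:A} (ii)]
Global existence and uniqueness are proved in Appendix \ref{app}, where we also show that small solutions are dispersive. Let $f$ be a dispersive solution and $F=K*\rho[f]$. By \eqref{eq:Kbound}, there is $\varepsilon<\infty$ such that
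\[
t^{1+a}\norm{F(t)}{L^\infty}+t^{2+a}\Lip F(t)\le\varepsilon,\qquad t\ge1 .
\]
Choose $T\ge1$ so that Lemma \ref{lem:disp} applies on $[T,\infty)$, and then increase $\varepsilon$ so that $\norm{f(T)}{\cB}\le\varepsilon$.

In this proof, constants may depend on $T$ and on an upper bound for $\varepsilon$. For small data, Proposition \ref{prop:cauchy} allows us to take $T=1$ and $\varepsilon\approx\norm{f_0}{\cB}$. In that case the times $T_1$ and $T_2$ below also equal $1$, and all constants are uniform.

\emph{Step 1: the limiting velocity distribution.} Let $(X,V)(t,z)$ be the characteristic starting from $z$ at time $T$, and let $\nu=f(T)\,dz$. By Lemma \ref{lem:disp},
\begin{equation}\label{eq:weighted}
\norm{X(t)_\#(\jb{z}|\nu|)}{(t)}\lesssim\varepsilon .
\end{equation}
The limit $v_\infty(z)=\lim_{t\to\infty}V(t,z)$ exists, and $|V-v_\infty|\lesssim t^{-a}$. Hence $|X-tv_\infty|\lesssim\jb{z}+t^{1-a}$.

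Put $\sigma=(v_\infty)_\#\nu$ and $\sigma^*=(v_\infty)_\#(\jb{z}|\nu|)$. The measure $\sigma^*$ is the weak limit of $(X(t)/t)_\#(\jb{z}|\nu|)$. So \eqref{eq:weighted} gives $\Vert\sigma\Vert\le\Vert\sigma^*\Vert\lesssim\varepsilon$. Let $Y=Y_\sigma$, and choose $T_1\ge T$ so that \eqref{eq:Y1} and \eqref{eq:Y2} hold for $t\ge T_1$.

\emph{Step 2: comparison with $Y$.} For $t\ge T_1$, define
\[
D(t,z)=X(t,z)-Y(t,v_\infty(z)),\qquad P(t)=\sup_z\frac{|D(t,z)|}{\jb{z}} .
\]
By Step 1, $P(t)\lesssim t^{1-a}$ and $\dot D(t,z)\to0$ as $t\to\infty$. The force $F$ is generated by the push-forward of $\nu$ under $X(t)$, and $F_\sigma$ by its push-forward under $Y(t,v_\infty)$. We apply \eqref{eq:Kdiff} with $\vartheta=\jb{z}$, using \eqref{eq:weighted} and \eqref{eq:Ypush} for $\sigma^*$. This gives
\begin{equation}\label{eq:FFs}
\norm{F(t)-F_\sigma(t)}{L^\infty}\lesssim\varepsilon t^{-2-a}P(t).
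\end{equation}
With $Y$ evaluated at $(t,v_\infty(z))$, we write
\[
\ddot D=\big(F(t,X)-F(t,Y)\big)+\big(F(t,Y)-F_\sigma(t,Y)\big)+\big(F_\sigma(t,Y)-\ddot Y\big).
\]
By \eqref{eq:FFs} and \eqref{eq:Y2}, $|\ddot D|\lesssim\jb{z}(t^{-2-a}P(t)+t^{-2-\delta})$.

Suppose that $P(t)\lesssim t^\kappa$ for some $0<\kappa\le1-a$. Integrating from infinity gives
\[
|\dot D|\lesssim\jb{z}(t^{\kappa-1-a}+t^{-1-\delta}).
\]
Since $\delta<a$, integrating from $T_1$ then gives $P(t)\lesssim t^{\max\{\kappa-\delta,0\}}$. After finitely many steps, we reach $P\lesssim1$. By \eqref{eq:FFs}, $F\in\cA(A,T_1)$ for some $A$ with $\Vert\sigma\Vert\le A\lesssim\varepsilon$.

\emph{Step 3: the final state.} Lemma \ref{lem:wave} applies on $[T_2,\infty)$ for some $T_2\ge T_1$. The function $f_+=f(t)\circ\Phi_t$ does not depend on $t\ge T_2$, and it is continuous if $f_0$ is. Since $\jb{\Phi_{T_2}(z)}\approx\jb{z}$, with constants depending on $T_2$, it belongs to $\cB$. For small data, this also gives
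\[
\norm{f_+}{\cB}\approx\norm{f(1)}{\cB}\approx\norm{f_0}{\cB}.
\]
The characteristic $\Phi_t(x,v)$ has asymptotic velocity $v$, and $\Phi_t$ preserves measure. Hence $\int f_+\,dx=\sigma$. Lemma \ref{lem:wave}(iv) now gives \eqref{eq:mod} in all the stated topologies.

Finally, suppose that \eqref{eq:mod} holds for some $f_+'\in\cB$, with $\sigma'=\int f_+'\,dx$. Let $\varphi\in C_c(\R^3)$. We change variables by the map $\Psi_t$ associated with $\sigma'$ and use \eqref{eq:Y1} to get
\[
\lim_{t\to\infty}\int\varphi(v)f(t,x,v)\,dz=\int\varphi\,\sigma'\,dv .
\]
The same holds with $\sigma$ in place of $\sigma'$. So $\sigma'=\sigma$, and therefore $f_+'=f_+$.
\end{proof}

\section{Existence of wave operators}\label{sec:4}

\begin{proof}[Proof of Theorem \ref{thm:B}]
(i) The norm of $s^{1-2\alpha}$ in $L^r(0,s_0)$ tends to $0$ as $s_0\to0$. This includes the case $\alpha=0$, where $r=\infty$. For small $s_0$, Proposition \ref{prop:wp} therefore gives a unique solution of \eqref{eq:VRpc} in $C([0,s_0];\cH^N)$ with $\gamma(0,q,p)=f_+(p,q)$. By \eqref{eq:pc}, this is the first assertion with $T=1/s_0$.

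If $f_+$ is small, we may take $s_0=1$. We then solve \eqref{eq:VR} from $t=1$ to $t=0$ by Proposition \ref{prop:wp}, and continue the solution by Theorem \ref{thm:A}.

(ii) Let $\varepsilon=\norm{f_+}{\cB}$ and $\sigma=\int f_+\,dx$. Both $\sigma$ and $\int\jb{z}|f_+|\,dx$ have norm $O(\varepsilon)$ in $L^1\cap L^\infty$. Put $R=\max\{1,\Vert\sigma\Vert\}$.

Suppose that $A\ge C_1\varepsilon$ and $AT^{-\delta}\le\eta$, where $C_1$ is large and $\eta\le\eta_R$ is small. By \eqref{eq:Ypush} and \eqref{eq:Kbound}, the set $\cA(A,T)$ contains $F_\sigma$. It is complete for the distance
\[
d(F,F')=\sup_{t\ge T}t^{2+a}\norm{F(t)-F'(t)}{L^\infty}.
\]
For $F\in\cA(A,T)$, let $\Phi_t=(X,V)$ be given by Lemma \ref{lem:wave}, and define
\[
\cT F(t)=K*X(t)_\#(f_+\,dz)=K*\rho[f_+\circ\Phi_t^{-1}] .
\]
We have $|X-Y(t,v)|\le2\jb{z}$. Lemma \ref{lem:field2}, Lemma \ref{lem:wave}(iii) and \eqref{eq:Ypush} thus give
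\[
\norm{\cT F(t)-F_\sigma(t)}{L^\infty}+\Lip\cT F(t)\lesssim\varepsilon t^{-2-a},
\]
with a constant independent of $A$, $T$ and $R$. So $\cT$ maps $\cA(A,T)$ into itself if $C_1$ is large.

For two forces $F,F'\in\cA(A,T)$, equation \eqref{eq:u} yields
\[
\sup_{t\ge T}|X-X'|\le\tfrac12\sup_{t\ge T}|X-X'|+CT^{-a}d(F,F').
\]
By \eqref{eq:Kdiff} with $\vartheta=1$, we obtain $d(\cT F,\cT F')\lesssim\varepsilon T^{-a}d(F,F')$. Hence $\cT$ is a contraction if $\eta$ is small.

Take $A=C_1\varepsilon$ and $T$ large, and let $F$ be the fixed point. Then $f(t)=f_+\circ\Phi_t^{-1}$ is a solution on $[T,\infty)$. By Lemma \ref{lem:wave}(iii) and (iv), it is dispersive and satisfies \eqref{eq:mod}. It extends to a global solution by Proposition \ref{prop:global}. If $\varepsilon$ is small, we may take $T=1$. Then $\norm{f(1)}{\cB}\approx\varepsilon$, and Proposition \ref{prop:cauchy}, applied backward from $t=1$, gives $\norm{f(0)}{\cB}\approx\varepsilon$.

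For uniqueness, let $f$ and $f'$ be dispersive solutions satisfying \eqref{eq:mod} with the same $f_+$. By the proof of Theorem \ref{thm:A}(ii), there is $A\ge C_1\varepsilon$ such that, for all large $T$, both forces belong to $\cA(A,T)$ and are fixed points of $\cT$. Hence they coincide for large $t$, and so do $f$ and $f'$. Uniqueness for the Cauchy problem gives $f=f'$.

(iii) By Theorem \ref{thm:A} and parts (i) and (ii), the maps $f_0\mapsto f_+$ and $f_+\mapsto f_0$ are defined on a small ball and change the norm by a bounded factor. By uniqueness, they are inverse to each other on a smaller ball. For $\alpha<1$, both are continuous in $\cH^N$ by Proposition \ref{prop:wp}. By time reversal, the same is true with $f_-$ in place of $f_+$. The scattering map is the composition $f_-\mapsto f_0\mapsto f_+$.
\end{proof}

\appendix

\section{Global well-posedness for bounded data}\label{app}

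Throughout this appendix, $1<\alpha<3/2$. The methods are known, and we give the proofs because we need them in the space $\cB$. The first proposition follows \cite{BD,HP2}.

\begin{proposition}\label{prop:cauchy}
There is $\eta>0$ with the following property. If $0<T\le\infty$ and $\norm{f_0}{\cB}\min\{T,1\}\le\eta$, then \eqref{eq:VR} has a solution on $[0,T)$, and
\[
\norm{\rho[|f|](t)}{(t)}\lesssim\norm{f_0}{\cB}\quad(0\le t<T),\qquad\norm{f(t)}{\cB}\approx\norm{f_0}{\cB}\quad(0\le t<\min\{T,2\}).
\]
Solutions of any size are determined by their initial data.
\end{proposition}

\begin{proof}
Let $\varepsilon=\norm{f_0}{\cB}$. Consider the set of continuous $F$ on $[0,T)\times\R^3$ with
\[
\jb{t}^{1+a}\norm{F(t)}{L^\infty}+\jb{t}^{2+a}\Lip F(t)\le C_1\varepsilon .
\]
It is complete for the distance $d(F,F')=\sup_t\jb{t}^{1+a}\norm{F(t)-F'(t)}{L^\infty}$. If $C_1\eta$ is small, Lemma \ref{lem:disp} applies to every such $F$. By \eqref{eq:Kbound}, the map $\cT F(t)=K*X(t)_\#(f_0\,dz)$ preserves the set, provided that $C_1$ is large.

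For two forces, let $Q=\sup_{t,z}|V-V'|$, which is finite. Then
\[
|X-X'|\le tQ,\qquad Q\le\tfrac14Q+C\min\{T,1\}d(F,F').
\]
By \eqref{eq:Kdiff}, $d(\cT F,\cT F')\lesssim\eta\,d(F,F')$. The fixed point gives a solution with the stated density bound. The second bound holds because $|V(t,z)-v|\le1/4$.

For two solutions with the same data, let $P(t)=\sup_z|X-X'|$. On compact time intervals, \eqref{eq:Kdiff} gives $P(t)\le C\int_0^t(t-s)P(s)\,ds$. Hence $P=0$.
\end{proof}

To continue large solutions, we use Serre's compensated integrability inequality \cite[Theorem 2.2]{Se}. Let $S$ be an integrable, compactly supported field of positive semidefinite symmetric $4\times4$ matrices on $\R^4$, and suppose that its row-wise divergence is a finite measure. Then
\begin{equation}\label{eq:serre}
\int_{\R^4}(\det S)^{1/3}\lesssim\norm{\Div S}{\mathcal M(\R^4)}^{4/3}.
\end{equation}
Our use of \eqref{eq:serre} follows Katriadakis \cite{Ka}, who treats dimensions $d\ge4$ and credits Wang with the bound $\rho\in L^2_{t,x}$ for the three-dimensional Vlasov-Poisson system.

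\begin{proposition}\label{prop:global}
For every $f_0\in\cB$, the solution of \eqref{eq:VR} is global.
\end{proposition}

\begin{proof}
Let $f$ be a solution on $[0,T_*)$ with $T_*<\infty$. Constants may now depend on $f_0$ and $T_*$. Put
\[
\varrho=\rho[|f|],\qquad F=K*\rho[f],\qquad P(t)=\int_0^t\norm{F(s)}{L^\infty}ds .
\]
Velocities change by at most $P(t)$ on $[0,t]$. Therefore
\[
\norm{f(t)}{\cB}\lesssim(1+P(t))^\ell,\qquad\norm{\varrho(t)}{L^\infty}\lesssim(1+P(t))^3 .
\]
By Proposition \ref{prop:cauchy} and time reversal, it suffices to bound $P$.

For $T<T_*$, the quantities $Q=\int_0^T\int\varrho^2\,dxdt$ and $J=\int_0^T\int\varrho|F|\,dxdt$ are finite. Let $h$ solve $\cL_Fh=0$ with data $|f_0|\mathbf 1_{|z|\le L}$, and set
\[
S=\mathbf 1_{0<t<T}\int(1,v)\otimes(1,v)\,h\,dv .
\]
The divergence of $S$ in $(t,x)$ consists of $(0,\rho[h]F)$ on $0<t<T$ and of the traces $\pm\int(1,v)h\,dv$ at $t=0$ and $t=T$. Since $\int|v|h\,dz\le\int|v||f_0|\,dz+J$, we have $\norm{\Div S}{\mathcal M}\lesssim1+J$.

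At a point where $\rho[h]>0$, let $u$ and $\Sigma$ be the mean and the covariance matrix of $h\,dv/\rho[h]$. Then $\det S=\rho[h]^4\det\Sigma$. By Chebyshev's inequality, at least half of the mass lies in the ellipsoid $\Sigma^{-1}(v-u)\cdot(v-u)\le6$. Since $h$ is bounded, $\rho[h]\lesssim(\det\Sigma)^{1/2}$. Thus $\rho[h]^2\lesssim(\det S)^{1/3}$. We apply \eqref{eq:serre} and let $L\to\infty$ to get
\[
Q\lesssim(1+J)^{4/3}.
\]

On the other hand, $|K|\lesssim1+|x|^{-2}$ and $\norm{\varrho}{L^1}$ is conserved. The Hardy-Littlewood-Sobolev and H\"older inequalities give
\[
\int\varrho|F|\,dx\lesssim1+\norm{\varrho}{L^{3/2}}^2\lesssim1+\norm{\varrho}{L^2}^{4/3}.
\]
Hence $J\lesssim1+Q^{2/3}$ and $Q\lesssim1+Q^{8/9}$. It follows that $Q$ is bounded independently of $T$.

Finally, $|x|^{-2}*\varrho\lesssim b\norm{\varrho}{L^\infty}+b^{-1/2}\norm{\varrho}{L^2}$ for every $b>0$. Optimizing in $b$, we obtain
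\[
\dot P\lesssim1+\norm{\varrho}{L^2}^{2/3}\norm{\varrho}{L^\infty}^{1/3}\lesssim1+\norm{\varrho}{L^2}^{2/3}(1+P).
\]
Gronwall's inequality now bounds $P$ on $[0,T_*)$.
\end{proof}

\end{document}
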